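\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newproof{pf}{Proof}

\begin{document}

\title{The irregularity strength of large regular graphs is within one of the counting bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The irregularity strength $s(G)$ is the least $k$ for which the edges of $G$ can be weighted with $1,\ldots,k$ so that all weighted degrees differ. Counting gives $s(G)\geq\lceil\frac{n+d-1}{d}\rceil$ for a $d$-regular graph of order $n$. Faudree and Lehel conjectured that $s(G)\leq\frac nd+C$, and Deng recently proved this with an unspecified constant $C$.

We show that for large $n$ and every $d\geq3$ the counting bound is exceeded by at most one. In particular $s(G)\leq\lceil\frac nd\rceil+2$, and the constant $2$ is optimal. For $3\leq d\leq n^{0.501}$ we determine $s(G)$ exactly: it equals the counting bound unless $d$ divides $n-1$ and $n\equiv2,3\pmod4$. For larger $d$ the counting bound is attained for almost all residues of $n$ modulo $d$.
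\end{abstract}

\maketitle

\section{Introduction}

Every simple graph with at least two vertices has two vertices of equal degree, but such coincidences can usually be removed by weighting the edges. The \emph{weighted degree}, or \emph{sum}, of a vertex $v$ is the total weight $\sigma(v)$ of the edges at $v$. Chartrand et al.~\cite{Chartrand} defined the \emph{irregularity strength} $s(G)$ of $G=(V,E)$ as the least $k$ such that some weighting $E\to\{1,\ldots,k\}$ gives pairwise distinct sums.

If $G$ is $d$-regular of order $n$, only $d(k-1)+1$ sums are available, so $s(G)\geq\lceil\frac{n+d-1}{d}\rceil$. If $d\mid n-1$ and equality holds, the sums are exactly $d,\ldots,d+n-1$. Their total must be even, and $nd$ is even, so $n\equiv0,1\pmod4$. Thus
$$s(G)\geq s_0(n,d):=\left\lceil\frac{n+d-1}{d}\right\rceil+
\begin{cases}1&\text{if $d\mid n-1$ and $n\equiv2,3\pmod4$},\\0&\text{otherwise.}\end{cases}$$
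Much of the work on $s(G)$ has concerned the distance from this bound.

\begin{conjecture}[Faudree and Lehel~\cite{Faudree}]
There is a constant $C$ such that $s(G)\leq\frac nd+C$ whenever $G$ is $d$-regular of order $n$ and $d\geq2$.
\end{conjecture}

Bounds of order $n/d$ were obtained for restricted degrees in~\cite{Frieze,Lazebnik} and for all degrees in~\cite{Prz08}. Kalkowski, Karo\'nski and Pfender~\cite{KKP} lowered the bound to $6\lceil n/d\rceil$. Przyby{\l}o~\cite{Source} proved $s(G)\leq\frac nd(1+\frac8{\ln n})$ for large $n$ and $\ln^8n\leq d\leq n/\ln^3n$. Przyby{\l}o and Wei~\cite{PWlong,PWshort} obtained $(1+o(1))\frac nd+O(1)$ whenever $d\to\infty$, and $\frac nd+28$ for large $n$ and $d\geq n^{0.8+\varepsilon}$. For fixed $K\geq3$, minimum degree $(\frac1{K-1}+o(1))n$ forces $s(G)\leq K$, see~\cite{Dense}. Finally, Deng~\cite{Deng} proved the conjecture, even with the minimum degree of an arbitrary graph without isolated edges in place of $d$. His proof gives no numerical value of $C$.

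Exact values are known for particular families, such as unions of cliques~\cite{Jendrol}, and~\cite{Deng} also contains sharp bounds for some special classes. For the related problem of Alon and Wei~\cite{AW} on irregular subgraphs see~\cite{CTW,MPS}, and for the total version of $s(G)$ see~\cite{SZ}. We prove the following for all large regular graphs.

\begin{theorem}\label{Main}
There is a constant $N$ such that every $d$-regular graph $G$ of order $n\geq N$ with $d\geq3$ satisfies:
\begin{itemize}
\item[(i)] $s(G)\leq\lceil\frac{n+d-1}{d}\rceil+1$;
\item[(ii)] if $d\leq n^{0.501}$, then $s(G)=s_0(n,d)$;
\item[(iii)] if $d>n^{0.501}$ and $d\lceil\frac{n-1}d\rceil\geq n+\frac d{\ln n}$, then $s(G)=\lceil\frac{n+d-1}{d}\rceil$.
\end{itemize}
\end{theorem}

In particular $s(G)\leq\lceil n/d\rceil+2$. Neither this bound nor (i) can be lowered, since $s(K_{m,m})=4$ for odd $m\geq3$~\cite{Gyarfas}.

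\section{Idea of Proof}

Throughout, $n$ is large, implicit constants are absolute, ``whp'' means with probability $1-o(1)$, and
$$\ell:=\ln n,\qquad a:=\lceil\ell^2\rceil.$$
A \emph{$k$-weighting} takes values in $\{0,\ldots,k\}$. As $G$ is regular, $s(G)\leq k+1$ exactly when some $k$-weighting has distinct sums. We construct one in each of the following cases:
\begin{itemize}
\item[(A)] $d\leq n^{0.501}$ and $n-1\leq kd\leq n+d$, where $\binom n2$ is even if $kd=n-1$;
\item[(B)] $d>n^{0.501}$ and $n+d/\ell\leq kd\leq3n$.
\end{itemize}
Case (A) with $k=s_0(n,d)-1$ gives (ii). Case (B) with $k=\lceil\frac{n-1}d\rceil$ gives (iii), and with $k$ larger by one it completes (i).

In (A) there may be no spare value at all. We start with a random real weighting in which each sum is \emph{exactly} uniform on $[0,kd]$. The sums are then close to distinct integer targets, and we correct them along disjoint trees. Each tree imposes one linear equation on its targets. We satisfy these equations by exchanging targets in prepared \emph{switches}, one for each binary digit of the error. Small components are treated directly. In (B) the spare values are reserved for a small set of vertices, whose edges serve to correct all other sums.

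All our random weightings are built on the threshold rule of Frieze, Gould, Karo\'nski and Pfender~\cite{Frieze}, which is also the starting point of~\cite{Source}. The rule for stars in Section~\ref{Stars} appears in integral form in~\cite{Deng}. The scheme of (B), with a small correcting set and a reserved residue class, follows~\cite{Source,Dense,Deng}, and allowing a vertex two possible sums comes from~\cite{KKP}.

We use the Chernoff Bound~\cite{JLR}: if $X$ is hypergeometric or a sum of independent $[0,1]$-valued variables, then $\mathbf{Pr}(|X-\mathbf EX|\geq t)\leq2\exp(-t^2/(2\mathbf EX+t))$. We also need the following case of Warnke's typical bounded differences inequality~\cite{Warnke}, obtained by taking $\gamma=\min\{1,c/(2n^2)\}$ there.

\begin{theorem}\label{TBD}
Let $f$, with $|f|\leq n^2$, be a function of at most $3n$ independent variables, at most $m$ of which influence it. Suppose that at every point of an event $\Gamma$, changing one variable changes $f$ by at most $c$, where $c\geq1/n$. Then for $q>0$,
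$$\mathbf{Pr}\left(|f-\mathbf Ef|\geq3c\sqrt{mq}\right)\leq2e^{-q}+n^5\,\mathbf{Pr}(\overline\Gamma).$$
\end{theorem}

Finally, eliminating leaves one by one gives the following standard fact.
\begin{itemize}
\item[$(*)$] In a connected bipartite graph, integer changes $r(v)$ of the sums can be produced by integer changes of the weights if $r$ has the same total on both sides. In a connected non-bipartite graph it suffices that $\sum r(v)$ is even. No weight need change by more than $2\sum|r(v)|$.
\end{itemize}

\section{Proof of Theorem~\ref{Main}}

\subsection{Switches}

Fix a $k$-weighting, a set $V'\subseteq V$ and a set $T$ of $|V'|$ integers. Their \emph{discrepancy} is
$$\max_y\Big||\{v\in V':\sigma(v)\leq y\}|-|T\cap(-\infty,y]|\Big|.$$
Let $P_1,\ldots,P_m$ be disjoint trees in $G[V']$, with sides $P_i^+,P_i^-$, and let $\Delta,W,B\geq2$. A \emph{switch of size $h$} consists of two \emph{anchors} $u,u'$ and two \emph{relays} $v,v'$, all distinct and in $V'$, such that
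$$|\sigma(u)-\sigma(v)-h|\leq2W,\qquad|\sigma(u')-\sigma(v')-h|\leq2W.$$
A \emph{complete system} consists of the following pairwise disjoint switches:
\begin{itemize}
\item for each $i$ and each $h=(-2)^r$ with $1\leq2^r\leq4B$, one of size $h$ with both anchors in $P_i^+$;
\item for each $i<m$, one of size $1$ with one anchor in $P_i^+$ and one in $P_{i+1}^+$.
\end{itemize}

\begin{observation}\label{Targets}
Let $\Delta=o(W)$. Suppose that $T$ and the sums of $V'$ lie in an interval $J$ and have discrepancy $O(\Delta)$. Let a complete system be given, all of whose sums are at distance at least $4W$ from the ends of $J$. Suppose that each subinterval of length $W$ contains $O(\Delta)$ of these sums and $O(\Delta)$ integers outside $T$. Then there is a bijection $t:V'\to T$ such that $t(u)=t(v)+h$ and $t(u')=t(v')+h$ in every switch, while $|t-\sigma|$ is $O(W)$ at the anchors and $O(\Delta)$ elsewhere.
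\end{observation}

\begin{pf}
Treat the anchor--relay pairs $(u,v)$ one at a time, keeping $|t-\sigma|\leq3W$. Among the integers $z$ within $W$ of $\sigma(v)$, only $O(\Delta)$ have $z$ or $z+h$ outside $T$ or already used. So we may take $t(v)=z$ and $t(u)=z+h$ with $|z-\sigma(v)|=O(\Delta)$.

Removing these vertices and their values changes the discrepancy by $O(\Delta)$. Match the remaining vertices with the remaining values in increasing order. Then $O(\Delta)$ remaining values lie between $\sigma(v)$ and $t(v)$. As these values omit only $O(\Delta)$ integers from any subinterval of length $W$, we get $|t(v)-\sigma(v)|=O(\Delta)$.
\qed
\end{pf}

We call $t(v)$ the \emph{target} of $v$. To \emph{activate} a switch is to exchange the targets of $u$ and $v$ and those of $u'$ and $v'$. This lowers the anchors' targets by $h$ and raises the relays' targets by $h$. The \emph{defect} of $P_i$ is
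$$e_i:=\sum_{v\in P_i^+}(t(v)-\sigma(v))-\sum_{v\in P_i^-}(t(v)-\sigma(v)).$$

\begin{observation}\label{Digits}
Suppose that all $|e_i|\leq B$, that $\sum e_i$ is even, and that the changes at relays do not affect the defects. Then activating suitable switches makes all defects zero.
\end{observation}

\begin{pf}
Use the switches joining consecutive trees to make $e_1,\ldots,e_{m-1}$ even, in this order. Then $e_m$ is even too. Now write $e_i/2$ in base $-2$ and activate the corresponding switches of $P_i$.
\qed
\end{pf}

\subsection{Small Degrees and Large Components}

\begin{observation}\label{Large}
Suppose that $3\leq d\leq\ell^{140}$ and that every component has at least $K:=\lceil\ell^{1000}\rceil$ vertices. If $kd\leq n+\sqrt n$ and $T\subseteq\{0,\ldots,kd\}$ has $n$ elements and even total, then $T$ is the set of sums of a $k$-weighting.
\end{observation}

\begin{pf}
Put
$$I:=\lfloor\sqrt\ell\rfloor,\quad Z:=\frac{kd}{(d+1)^I},\quad\delta:=\left\lfloor\frac Z{100d}\right\rfloor,\quad\Delta:=\frac\delta{K^5},\quad W:=\lceil\ell\Delta\rceil,\quad B:=K^2W.$$
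All of these except $I$ are $n^{1-o(1)}$. A \emph{window} is an interval $[iW,(i+1)W)$.

\emph{Trees.} Every connected graph of minimum degree at least $3$ has a spanning tree in which at least a quarter of the vertices are leaves~\cite{KW}. Fix one in each component. By repeatedly detaching a minimal rooted subtree of order at least $K$, cut these trees into subtrees $P_1,\ldots,P_m$ of orders between $K$ and $dK$. Each side of each $P_i$ has at least $(K-1)/d$ vertices.

For every switch required in a complete system choose $a$ candidate pairs of anchors, whose $2a$ vertices are at mutual distance at least $5$ in $G$. In every $P_i$ also choose at least $K/(4d)$ candidate pairs of relays, each consisting of two vertices on opposite sides at distance at least $5$. Since $d^5\ell^3=o(K)$, a greedy choice makes all candidates disjoint.

\emph{The random weighting.} Give the vertices independent uniform labels $x_v\in[0,1]$ and let $H$ consist of the edges $uv$ with $x_u+x_v>1$. The degree $d_H(v)$ records the rank of $1-x_v$ among $d+1$ independent uniform numbers, so it is uniform on $\{0,\ldots,d\}$. Take independent copies $H_1,H_2,\ldots$ of $H$ and give each edge $e$ the real weight
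$$kd\sum_{i\geq1}(d+1)^{-i}\,\mathbf 1[e\in H_i]\ \in[0,k].$$
The resulting sum $\sigma^*(v)$ is uniform on $[0,kd]$, because the numbers $d_{H_i}(v)$ are the digits of $\sigma^*(v)/(kd)$ in base $d+1$.

An edge is \emph{rigid} if it lies in all or none of $H_1,\ldots,H_I$. Every other edge has weight in $[Z,k-Z]$. A vertex is \emph{low} if its first $I$ digits are $0$, \emph{high} if they are $d$, and \emph{extreme} in either case. A vertex $v$ is \emph{spoilt} if some neighbour $u$ has a rigid edge other than $uv$, or if $v$ is not extreme and all its edges are rigid. We claim that, given all digits of $v$,
\begin{equation}\label{rho}
\mathbf{Pr}(v\text{ is spoilt})\leq\rho:=2d^2(31/32)^I+d^{1-I}=e^{-\Omega(\sqrt\ell)}.
\end{equation}
Conditioning on $d_H(v)$ fixes only a rank among the $d+1$ numbers above. With probability at least $5/16$, at least $\max\{3,(d+1)/2\}$ of them exceed $1/2$. In that case both ends of a given edge $uu'$ with $u\in N(v)$ and $u'\neq v$ have labels above $1/2$ with probability at least $1/10$. Hence $uu'\in H$ with conditional probability at least $1/32$, and by symmetry the same holds for $uu'\notin H$. This gives the first term of $\rho$. The second type of spoiling requires $H_1,\ldots,H_I$ to select the same nonempty proper subset of the edges at $v$, which gives the second term.

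Regard the sequence of labels of a vertex as one variable. Both $\sigma^*(v)$ and the status of $v$ depend only on the variables within distance $2$ of $v$. So by Theorem~\ref{TBD}, whp each of the polynomially many counts of vertices or candidate pairs used below is within $n^{0.6}$ of its mean. By independence, whp every required switch also has a candidate pair of unspoilt anchors with $\sigma^*\in[kd/3,2kd/3]$. Fix such an outcome.

\emph{Making room.} Round all weights down. Move the weight of each rigid edge to the nearest point of $[\delta,k-\delta]$. At each non-extreme vertex having a non-rigid edge, cancel the effect of these moves by changing one such edge. Now all weights lie in $[\delta,k-\delta]$, and the non-rigid ones in $[Z/2,k-Z/2]$. The sum of an unspoilt non-extreme vertex has been affected only by the rounding.

All neighbours of an unspoilt extreme vertex are spoilt and non-extreme. At least $Z/5>d\delta$ unspoilt low vertices are leaves of the spanning trees. Assign the values of $T\cap[0,d\delta)$ to some of these leaves, and assign $d\delta,d\delta+1,\ldots$ to the other unspoilt low vertices. Realize each value by spreading it as evenly as possible over the edges of its vertex. Treat the high vertices symmetrically.

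Let $X$ be the set of leaves that received values outside $J:=[d\delta,kd-d\delta]$. Their edges will not change again. Put $V':=V\setminus X$, replace $T$ by $T\cap J$, and delete $X$ from the trees $P_i$, which stay connected. All weights in $G[V']$ lie in $[\delta,k-\delta]$. All sums of $V'$ lie in $J$: a neighbour of $X$ is not extreme, so it has an edge of weight at least $Z/2$ and an edge of weight at most $k-Z/2$.

Spoilt vertices have moved by $O(dZ)$, and by~(\ref{rho}) only $O(\rho dZ+n^{0.6})$ of them had $\sigma^*$ within that distance of any given point. The counting function of the unspoilt low or high vertices has changed by $O(\rho Z+n^{0.6})$. The other sums have moved by less than $d$. So the discrepancy is $O(\rho dZ+n^{0.6})\leq\Delta$.

\emph{Switches.} For each required switch take a pair of unspoilt anchors $u,u'$ as above. We need unspoilt relays in the windows containing $\sigma^*(u)-h$ and $\sigma^*(u')-h$. There are $O(\ell)$ sizes and $O(n\ell^3/K)$ candidate anchor pairs. Hence an ordered pair of windows is requested $O(n\ell^4K^{-1}(W/n)^2)$ times, whereas it offers $\Omega(nd^{-2}(W/n)^2)$ unspoilt candidate relay pairs. We thus obtain a complete system, with $O(W\ell^4/K)\leq\Delta$ vertices in each window.

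Take the targets from Observation~\ref{Targets}. The defects are $O(dKW)\leq B$. Their total is even, as the original $T$ has even total and $X$ is on target. The two relays of a switch lie on opposite sides of one tree, so Observation~\ref{Digits} applies. Now $(*)$ realizes all targets, changing the tree edges by $O(dKB)<\delta$.
\qed
\end{pf}

\subsection{Small Components}

We now prove (A) for $d\leq\ell^{130}$. Let $G_1$ be the union of the components with fewer than $K$ vertices, let $G_2$ be the rest, and let $n_1,n_2$ be their orders.

If $n_1\leq n^{0.4}$, a uniformly random $k$-weighting of $G_1$ has distinct sums whp, and their total is even. By the parity assumption in (A), we can choose $n_2$ of the remaining values with even total. Observation~\ref{Large} then applies to $G_2$.

Assume that $n_1>n^{0.4}$, and put $\kappa:=\lfloor n^{0.01}\rfloor$. If $n_2<\kappa$, move $G_2$ into $G_1$. All components of $G_1$ now have order at most $\kappa$. Let $T$ be whichever of $\{0,\ldots,n-1\}$ and $\{0,\ldots,n-2,n\}$ has even total, and define $T_1\subseteq T$ likewise with $n_1$ in place of $n$. If $n_2>0$, apply Observation~\ref{Large} to $G_2$ with $k_2:=\lceil n_2/d\rceil+2$, and add $k-k_2$ to its weights. Since $(k-k_2)d\leq n_1-1$, we can realize $T\setminus T_1$ in this way. It remains to realize $T_1$ on $G_1$.

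For each value of $T_1$ within $\kappa^4$ of $0$ or $kd$, set aside a separate component and spread this value evenly over the edges of one of its vertices. Set aside at most two more components, so that the remaining non-bipartite ones can be paired with orders of equal parity. Give all other edges of the components set aside independent uniform integer weights in $[\kappa^{20},2\kappa^{20}]$. Each of the $O(\kappa^5)$ vertices without a prescribed value has at least two such edges, so whp their sums are pairwise more than $\kappa^2$ apart. These sums lie between $2\kappa^{20}$ and $n_1-2\kappa^4$. Indeed, they are at most $\kappa^{22}$, or at most $k+\kappa^{22}$ if values near $kd$ occur, in which case $n_1\geq kd-\kappa^4$.

The set $Y$ of unused values of $T_1$ has even total and avoids the $\kappa^4$ values at either end of $[0,kd]$. It consists of consecutive integers, apart from omissions at least $\kappa^2$ apart. Suppose a remaining component receives values from $Y$ of diameter $O(\kappa)$ with even total, and with equal totals on its sides if it is bipartite. Then $(*)$ realizes them, starting from a suitable constant weight and making changes of size $O(\kappa^2)=o(\kappa^4/d)$.

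A \emph{unit} is a bipartite component or one of the pairs of non-bipartite components. Its order is $2m$ with $3\leq m\leq\kappa$. Call a pair of integers \emph{short} if they differ by $1$, and \emph{long} if they differ by $2$. We give each unit $m$ pairs, of which one is long if $m$ is odd and two are long if $m$ is even, the others being short. The number of short pairs is then even and positive. In a bipartite component, put the members of each pair on opposite sides so that the differences cancel. In any other unit, divide the values so that some short pair is separated, and exchange its members if both totals are odd.

To find these pairs, first pair off consecutive elements of $Y$. Form groups of $20$ to $39$ units and cut the sequence of pairs into consecutive segments of the corresponding sizes. A segment of $p$ pairs spans at most one omitted integer, and $\{x,x+1\},\{x+2,x+3\}$ can be replaced by two long pairs. So its number of long pairs can be made any integer in $[1,p-2]$ of one fixed parity, while its group needs between $20$ and $p/2$.

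Going through the segments, we can therefore keep the cumulative surplus of long pairs in $\{0,1\}$. Whenever it is $1$, the segment passes a long pair to the next segment in exchange for a short one. The final surplus is $0$, because the numbers of short pairs needed and supplied are both even, the latter since $Y$ has even total. Every unit receives values from at most three consecutive segments, so their diameter is $O(\kappa)$.

\subsection{Levels of Random Labels}\label{Levels}

From now on $d>\ell^{130}$, so $d\geq a^{64}$. Consider at most $2n$ indices, including the vertices of some $V'\subseteq V$, with independent uniform labels $x_i\in[0,1]$. Each $v\in V'$ has a \emph{list} $L(v)$ of between $d/2$ and $d$ other indices. Its \emph{level}
$$j(v):=|\{i\in L(v):x_i+x_v>1\}|$$
is uniform on $\{0,\ldots,|L(v)|\}$. Let $\mathcal M$ be a family of at most $3n$ subsets of $V'$, each of size at most $d$, containing all the sets $M(i):=\{v:i\in L(v)\}$.

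Divide $[0,1]$ into $Q$ equal \emph{cells}, numbered $0,\ldots,Q-1$. The \emph{$Q$-pattern} records the cell of every label. It is \emph{typical} if each cell contains at most $2n/Q$ labels of vertices and, whenever $S$ is a list or a member of $\mathcal M$, each interval $J$ made of cells contains $|S||J|\pm d^{0.55}$ labels of $S$. For $Q=1$ this always holds. We use $Q>1$ only when $d\geq n^{0.4}$, $Q\leq2n^{0.1}$ and all lists have size $d-1$. Then $d^{0.55}=o(d/Q)$, and by the Chernoff Bound the pattern is atypical with probability at most $\exp(-n^{0.03})$.

\begin{observation}\label{Spread}
Let $q$ be an integer with $a\leq q\leq d^{0.1}$. Given a typical $Q$-pattern, with probability at least $1-n^3e^{-q}$ no member of $\mathcal M$ contains $q^3$ vertices of the same level.
\end{observation}

\begin{pf}
Each list has at least $d/(3Q)$ labels in each cell. Subdividing the cells into intervals of length between $3q/d$ and $6q/d$, we see that the following event $\Gamma$ has probability at least $1-n^2e^{-q}$: every subinterval of $[0,1]$ of length $12q/d$ contains a label from every list.

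Fix $M\in\mathcal M$, a level $j$ and a $q$-set $A\subseteq M$, and expose the labels outside $A$. If $v\in A$ has level $j$, then between $j-q$ and $j$ labels of $L(v)\setminus A$ exceed $1-x_v$. This confines $1-x_v$ to an interval determined by the exposed labels. Its interior contains at most $2q$ labels of $L(v)$, so on $\Gamma$ its length is at most $36q^2/d$. Hence $\Gamma$ holds and all of $A$ has level $j$ with probability at most $(36q^2Q/d)^q$.

By typicality, at most $3d/Q$ vertices of $M$, lying in at most two cells, can have level $j$. So the expected number of such sets $A$ on $\Gamma$ is at most $(300q)^q$. On the other hand, $q^3$ vertices of level $j$ would give at least $q^{2q}$ of them. Markov's inequality and a union bound finish the proof.
\qed
\end{pf}

\subsection{Intermediate Degrees: a Random Weighting on Stars}\label{Stars}

Here and in the next subsection we prove (A) for $d>\ell^{130}$. Put
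$$\eta:=a^{-20},\qquad W:=\eta k,\qquad\Delta:=ka^{-49},\qquad B:=ka^{-13}.$$

Make each vertex a \emph{centre} with probability $1/a$, and attach every other vertex to a uniformly random neighbouring centre. By the Chernoff Bound this whp yields a spanning star forest in which each centre $z$ has $a_z\in[a/2,2a]$ leaves. Fix such a forest.

Give each centre $z$ its own $a_z-1$ auxiliary indices and an independent uniform variable $\xi_z\in[0,1]$. The list of $v$ consists of its neighbours along non-star edges and, if $v$ is a centre, its auxiliary indices. All lists have size $d-1$. Let $\mathcal M$ consist of the sets $M(i)$. For $u\in V$, the set $M(u)$ consists of the non-star neighbours of $u$.

A non-star edge $uv$ gets weight $k$ if $x_u+x_v>1$, and $0$ otherwise. Every edge of the star at $z$ gets weight $kc_z$, where
$$c_z:=\frac{|\{i\text{ auxiliary at }z:x_i+x_z>1\}|+\xi_z}{a_z}$$
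is uniform on $[0,1]$. Put $r(z):=\xi_z$, and $r(v):=c_z$ for the leaves $v$ of $z$. The sum at every vertex $v$ is then $k\,p(v)$, where
$$p(v):=j(v)+r(v).$$
The two terms depend on disjoint sets of variables, so the \emph{position} $p(v)$ is uniform on $[0,d]$.

For $d$ near $\sqrt n$, fluctuations of order $\sqrt n$ in the distribution of positions would exceed $\Delta$. We suppress them by conditioning. Let $Q:=1$ if $d<n^{0.4}$, and $Q:=\lfloor n^{0.004}\rfloor$ otherwise. Let $\mathcal E$ be the event that the $Q$ cells contain prescribed numbers of vertex labels, as equal as possible. This is a most likely outcome, so $\mathbf{Pr}(\mathcal E)\geq(n+1)^{-Q}$. In both cases
\begin{equation}\label{room}
\sqrt{n/Q}=O(kn^{-0.001}).
\end{equation}
Given $\mathcal E$, the vertex labels are obtained by sampling the prescribed number of independent points in each cell and permuting all points at random.

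A \emph{window} is now an interval $[i\eta,(i+1)\eta)$ of positions. A level $j$ is \emph{usable} if $j/d\in[\frac14,\frac25]$ and the fractional part of $Qj/d$ lies in $[\frac14,\frac34]$. It is \emph{co-usable} if $d-1-j$ is usable.

\begin{observation}\label{Positions}
Given $\mathcal E$, whp the following hold.
\begin{itemize}
\item[$(1^\circ)$] For all $y\in[0,d]$ with $ky\in\mathbb Z$, the number $F(y)$ of vertices with $p(v)\leq y$ is $ny/d\pm\Delta$.
\item[$(2^\circ)$] No vertex has $a^3$ non-star neighbours of the same level.
\item[$(3^\circ)$] Any two windows in usable levels, possibly equal, are joined by $\Omega(k\eta^2)$ non-star edges of weight $0$. The same holds for co-usable levels and weight $k$.
\end{itemize}
\end{observation}

\begin{pf}
The $Q$-pattern determines $\mathcal E$ and is typical whp even given $\mathcal E$. So $(2^\circ)$ follows from Observation~\ref{Spread}.

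\emph{Proof of $(1^\circ)$.} Changing one variable affects the positions in one star, and changes the levels in one set $M(i)$ by at most $1$. On the event of Observation~\ref{Spread} it therefore changes $F(y)$ by $O(q^3)$. If $d<n^{0.4}$, Theorem~\ref{TBD} with $q=a$ now gives $(1^\circ)$.

Let $d\geq n^{0.4}$ and $q:=\lfloor n^{0.005}\rfloor$. We first work without conditioning on $\mathcal E$. Replacing every variable $x$ by $1-x$ replaces $p$ by $d-p$, so assume that $y\leq d/2$. Choose an integer $R\in[n^{0.1},2n^{0.1}]$ such that $Ry/d=\beta+\varphi$, where $\beta$ is an integer, $0\leq\varphi\leq\frac34$, and either $\varphi\geq\frac14$ or $\beta=0$. This is possible since $Ry/d$ grows with $R$ in steps of at most $\frac12$. Put
$$\beta^*:=R-1-\beta,\qquad\lambda:=d/R,\qquad\nu:=d^{0.55}/\lambda\leq2n^{-0.08}.$$

Fix an $R$-pattern that is typical, or differs from a typical one in one label. Vertices in cells below $\beta$ then have $p(v)\leq y$, and vertices in cells above $\beta$ have $p(v)>y$. For $v$ in cell $\beta$, let $A_v$ and $A'_v$ count the labels of $L(v)$ above and in cell $\beta^*$, respectively. Its level is uniform on $\{A_v,\ldots,A_v+A'_v\}$, a set containing $\lfloor y\rfloor$. Thus
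\begin{equation}\label{frac}
\mathbf{Pr}(p(v)\leq y\mid\text{pattern})=\frac{\lfloor y\rfloor-A_v+\theta_v}{A'_v+1}=\varphi+O(\nu),
\end{equation}
where $\theta_v\in[0,1]$ depends only on the cells of the centre and the auxiliary indices of the star of $v$.

Given a typical pattern, $F(y)$ depends only on the vertex labels in cells $\beta,\beta^*$ and on the variables of the stars meeting cell $\beta$. These are $O(an/R)$ variables. By Theorem~\ref{TBD}, $F(y)$ is within $O(q^{3.5}\sqrt{an/R})\leq n^{0.47}$ of $g:=\mathbf E(F(y)\mid\text{pattern})$, except with probability $n^9e^{-q}$.

For a label in cell $i$ define
$$\psi:=\big(\mathbf 1[i<\beta]+\varphi\mathbf 1[i=\beta]\big)-\big(\mathbf 1[i>\beta^*]+\varphi\mathbf 1[i=\beta^*]\big).$$
This has mean $0$. Move the label of a vertex $u$ to another cell, starting from a typical pattern. By~(\ref{frac}), the term of $u$ in $g$ changes by the change in the first bracket, up to $O(\nu)$. There are $\lambda(1+O(\nu))$ vertices of $M(u)$ in cell $\beta$. Through $A_v$ and $A'_v$, each of their terms decreases by $1/\lambda$ times the change in the second bracket, up to $O(\nu/\lambda)$. Changes of the $\theta_v$ contribute $O(a/\lambda)=O(\nu)$, and so does moving an auxiliary label.

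Hence $g-\sum_{u\in V}\psi(x_u)$ changes by $O(\nu)$. Its mean is $ny/d$, and Theorem~\ref{TBD} applies again. Altogether
$$F(y)=\frac{ny}d+\sum_{u\in V}\psi(x_u)+O(n^{0.47})$$
for all relevant $y$, except with probability $e^{-q/2}=o(\mathbf{Pr}(\mathcal E))$. Given $\mathcal E$, whp every interval $J$ contains $n|J|+O(\ell\sqrt{n/Q})$ vertex labels. So $\sum\psi(x_u)=o(\Delta)$ by~(\ref{room}), and $(1^\circ)$ follows.

\emph{Proof of $(3^\circ)$.} By symmetry consider two windows in usable levels $j,j'$. Let $Y$ count the ordered pairs $(v,v')$ of leaves of different stars that are joined by an edge of weight $0$ and lie in these two windows. Call an adjacent pair of leaves of different stars \emph{suitable} if $x_v,x_{v'}$ lie in the $Q$-cells containing $j/d,j'/d$, and $r(v),r(v')$ lie in the intervals of length $\eta$ required by the windows.

The expected number of suitable pairs is at least $nd\eta^2/(2Q^2)$. Its conditional expectation given the $Q$-pattern changes by $O(ad)$ when one label changes cell. By Theorem~\ref{TBD} with $q=n^{0.005}$, this conditional expectation is $\Omega(nd\eta^2/Q^2)$ whp, even given $\mathcal E$. Fix a typical pattern with this property.

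For a suitable pair, condition also on the variables determining $r(v)$ and $r(v')$. This fixes at most one label in each of $L(v),L(v')$. Let $J_v$ be the set of $x$ such that exactly $j$ labels of $L(v)\setminus\{v'\}$ exceed $1-x$, and define $J_{v'}$ similarly. As $j$ is usable, $J_v$ lies in the cell of $v$ and is the mirror image of a gap between consecutive labels in the opposite cell. That cell has at most $2d/Q$ random labels of $L(v)$. If $|J_v|<c/d$, then one of two specified gaps between the random labels is shorter than $c/d$, or a random label lies within $c/d$ of the fixed one. This has probability at most $8c$.

Taking $c=1/100$, with probability at least $1/2$ both $J_v$ and $J_{v'}$ have length at least $c/d$ and lie in $[0,\frac12)$. They do not depend on $x_v,x_{v'}$, so the pair is counted by $Y$ with probability $\Omega(Q^2/d^2)$. Thus $\mathbf E(Y\mid\text{pattern})=\Omega(k\eta^2)$.

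Given the pattern, $Y$ depends on $O(an/Q)$ variables. Under $(2^\circ)$, changing one of them affects only counted edges at $O(a^3)$ vertices, and $O(a^3)$ edges at each of these. By Theorem~\ref{TBD} with $q=a$, and by~(\ref{room}), $Y$ deviates from its conditional mean by $O(a^7\sqrt{n/Q})=o(k\eta^2)$, except with probability $n^9e^{-a}$. A union bound over the windows completes the proof.
\qed
\end{pf}

Call a star \emph{good} if its edge weight is at distance at least $a^6\Delta$ from $0$ and $k$, and \emph{bad} otherwise. Call it \emph{excellent} if this distance is at least $k/a^2$.

Put $\tau:=a^3/d$. A vertex $v$ is \emph{outer} if $x_v<\tau$ or $x_v>1-\tau$. Its \emph{rare} edges are its non-star edges of weight $k$ in the first case and of weight $0$ in the second. The other end of a rare edge is outer too. An outer vertex of a bad star is \emph{stuck} if its star has another outer vertex, or if it has a rare edge and the first one, in a fixed order of $E$, leads to a bad star.

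\begin{observation}\label{Good}
Given $\mathcal E$, whp the following hold.
\begin{itemize}
\item[$(4^\circ)$] For every vertex $v$, each subinterval of $[0,1]$ of length $\tau$ contains the labels of $O(a^3)$ non-star neighbours of $v$, at least one of which lies in a good star.
\item[$(5^\circ)$] Every star has $\Omega(a)$ leaves of usable level and $\Omega(a)$ leaves of co-usable level. Each such leaf has at least $d/10$ edges of weight $0$ and at least $d/10$ edges of weight $k$ leading to excellent stars.
\item[$(6^\circ)$] At most $\Delta$ vertices are stuck.
\end{itemize}
\end{observation}

\begin{pf}
Apply the Chernoff Bound first to the unordered set of vertex labels and then to its random permutation. Whp every vertex has $\Theta(a^3)$ non-star neighbours with labels in each interval of length $\tau$, and $j(v)=dx_v\pm d^{0.6}$ for all $v$. Also every star has $\Omega(a)$ leaves with $x_v\in[0.26,0.39]$ and the fractional part of $Qx_v$ in $[0.3,0.7]$. These leaves have usable levels. The co-usable case is symmetric.

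Given all labels, the $c_z$ are independent and uniform on intervals of length at least $1/(2a)$. So a star is bad with probability $O(a^{-42})$, and fails to be excellent with probability $O(1/a)$. As stars have at most $2a+1$ vertices, $(4^\circ)$ and $(5^\circ)$ follow.

The expected number of pairs of outer vertices in a common star is $O(an\tau^2)=O(ka^{-57})$. Any other stuck vertex requires two different stars to be bad, so the expected number of these is $O(n\tau a^{-84})=O(ka^{-81})$. Markov's inequality gives $(6^\circ)$.
\qed
\end{pf}

\subsection{Intermediate Degrees: Reaching the Targets}

Fix an outcome satisfying $(1^\circ)$--$(6^\circ)$ and round the star weights down. Call a non-star edge $uv$ \emph{near} if $|x_u+x_v-1|\leq\tau$. By $(4^\circ)$, every vertex has $O(a^3)$ near edges. A non-outer vertex has near edges of both weights $0$ and $k$ leading to good stars. An outer vertex has such an edge that is not rare, and all its rare edges are near.

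For each stuck vertex choose a near edge to a good star and move its weight towards $k/2$ by $\lfloor a\Delta\rfloor$. This changes at most $2\Delta$ sums, each by $O(a^4\Delta)=o(W)$.

Let $T$ consist of $n$ integers in $[0,kd]$, with the omitted ones evenly spaced. If its total is odd, then by (A) some value is omitted, and we shift that omission by $1$. By $(1^\circ)$ the discrepancy, with $V'=V$, is $O(\Delta)$.

\emph{The core.} Put $b:=a^{30}$, and place each excellent star in the \emph{core} independently with probability $1/b$. In every good star fix a leaf of usable level, its \emph{gate}. By the Chernoff Bound, whp each window contains $O(W/b)=O(\Delta/a)$ core vertices, and each gate has $\Omega(d/b)$ edges of each weight $0,k$ leading to the core. Each gate outside the core selects at random one such edge of each weight. Whp every core vertex meets $O(b)$ selected edges. Fix such choices.

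The trees $P_i$ are the core stars, with the leaves as $P_i^+$. By $(5^\circ)$ each of them can supply the $O(\ell)$ anchors needed. We use usable levels for switches of size $h>0$ and co-usable levels for $h<0$. Since $|h|\leq4B=o(k/a^2)$, the point $p(u)-h/k$ lies in the level of the anchor $u$.

As relays we take the ends of a non-star edge joining the windows of $p(u)-h/k$ and $p(u')-h/k$. This edge is to have weight $0$ if $h>0$ and weight $k$ if $h<0$, and must avoid the core and all earlier relays. Each window contains $O(\ell\Delta/a)$ vertices to be avoided. By $(2^\circ)$ they block $o(a^3\Delta)=o(k\eta^2)$ edges, so $(3^\circ)$ provides a choice. We obtain a complete system, and take the targets from Observation~\ref{Targets}.

We reach the targets in four stages. Below, a non-star edge of weight $0$ is used only to raise sums and one of weight $k$ only to lower them, by $o(k)$ in total. The only exceptions are the edges prepared for stuck vertices, which have room in both directions.

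\emph{Stage 1: outer vertices of bad stars.} Each needs a change of $O(\Delta)$. A stuck vertex uses its prepared edge. Let $v$ be one that is not stuck, say with $x_v<\tau$. To raise its sum we use a near edge of weight $0$ to a good star. To lower it we use its first rare edge, which leads to a good star. If $v$ has no rare edge, its whole sum lies on its star edges, and we lower these instead, which is possible as $t(v)\geq0$. This changes the other sums of its star by $O(\Delta)$, and none of those vertices is outer.

\emph{Stage 2: the other vertices of bad stars.} Each needs a change of $O(\Delta)$ and uses a near edge of the appropriate weight to a good star. The first two stages change each sum in a good star by $O(a^3\Delta)$.

\emph{Stage 3: good stars outside the core.} Use the star edges to put every vertex except the gate on target. The changes are $O(a^4\Delta)=o(a^6\Delta)$, so they are admissible. Then put the gate on target with one of its two selected edges.

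\emph{Stage 4: the core.} Every core vertex now has $|t-\sigma|=O(W+ba^4\Delta)=O(a^5W)$. So the defects are $O(a^6W)\leq B$. Their total is even, because $T$ has even total and all other vertices are on target. Activate switches according to Observation~\ref{Digits}. For each activated switch add $h$ to the edge between its relays, which keeps them on target. Finally apply $(*)$ to the core stars. Their weights change by $O(aB)=o(k/a^2)$, which is admissible as they are excellent.

This completes the proof of (A).

\subsection{Large Degrees}

It remains to prove (B). Put
$$\mu:=\frac n{kd}\in\left[\frac13,\,1-\frac1{k\ell}\right],\quad\pi:=n^{-0.4995},\quad D:=\pi kd,\quad g:=\lceil4k\ell\rceil.$$
Note that $k+a^4\sqrt n=o(D)$ and $\ell^{10}D=o(d)$. By the Chernoff Bound there are disjoint sets $U_1,U_2$, each of size $(\frac12+o(1))\pi n$ and each containing $(\frac12+o(1))\pi d$ neighbours of every vertex. Let $U:=U_1\cup U_2$ and $V_0:=V\setminus U$. The vertices of $U$ will receive multiples of $g$, and the others will avoid these.

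Use Section~\ref{Levels} with $V'=V_0$, $Q=1$, $L(v)=N(v)\cap V_0$ and $\mathcal M=\{N(u)\cap V_0:u\in V\}$. Give an edge $uv$ of $G[V_0]$ weight $k$ if $x_u+x_v>1$, and $0$ otherwise. The resulting sums are $\sigma_0(v)=kj(v)$. By Observation~\ref{Spread} and Theorem~\ref{TBD} with $q=a$, we can fix labels such that no vertex has $a^3$ neighbours of the same level, and for every interval $J$,
\begin{equation}\label{load}
|\{v\in V_0:\sigma_0(v)\in J\}|\leq\mu|J|+o(D).
\end{equation}
Here we used that all lists have size $(1-\pi+o(\pi))d$ and that $|V_0|=(1-\pi+o(\pi))n$.

\emph{Buffers.} Give each $u\in U$ its own $O(\ell^3)$ neighbours in $V_0$, called \emph{buffers}. Assign them \emph{steps}, namely the powers of $2$ up to $k$ and $\lceil ag/k\rceil$ copies of $k$. Every integer in $[0,ag]$ is then a sum of some of the steps of $u$. We choose all buffers with levels pairwise at least $10\ell$ apart. A greedy choice works, as the earlier buffers exclude $O(\ell^{10}\pi n)=o(d)$ neighbours of $u$.

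\emph{Targets in $V_0$.} Put $y(v):=\sigma_0(v)+\lfloor D/2\rfloor$. For a buffer $v$ with step $h$, choose $t(v)\in y(v)+\{0,1,2\}$ so that $g$ divides neither $t(v)$ nor $t(v)+h$. Reserve both values for $v$. Different buffers reserve different values. Reserve also the multiples of $g$. An interval $J$ contains at most $|J|/(2k\ell)+O(1)\leq(1-\mu)|J|+O(1)$ reserved values.

Process the other vertices of $V_0$ in increasing order of $\sigma_0$, and let $t(v)$ be the least integer at least $y(v)$ that is neither reserved nor taken. Let $[z,t(v)]$ be the maximal run of reserved or taken integers ending at $t(v)$ at this moment. Each vertex $v'$ placed in this run by the procedure has $z\leq y(v')\leq y(v)$. By~(\ref{load}),
$$t(v)-z\leq\mu(y(v)-z)+(1-\mu)(t(v)-z)+o(D),$$
whence $t(v)-y(v)=o(D)$.

Give weight $0$ to the edges inside $U$ and to the edge joining each buffer to its owner. Spread $t(v)-\sigma_0(v)=(\frac12+o(1))D$ evenly over the remaining edges from $v$ to $U$. Each gets real weight $(\frac12+o(1))k$. Let $N_i(v)$ be the set of ends of these edges in $U_i$.

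\emph{Sums in $U$.} Take independent uniform $\xi_u\in[0,1]$ for $u\in U$. For $v\in V_0$ and $u\in N_i(v)$, add
$$\frac k5\Big(\xi_u-\frac1{|N_i(v)|}\sum_{u'\in N_{3-i}(v)}\xi_{u'}\Big)$$
to the weight of $uv$. This preserves the sum at $v$ and keeps all weights in $[0,k]$. Given the variables of $U_{3-i}$, the sums in $U_i$ are independent and uniform on intervals of length at least $kd/6\geq n/6$. As $\pi ag=o(1)$, whp every interval of length $3ag$ contains $O(\ell)$ sums of $U$. Fix such an outcome.

The incidence matrix of a bipartite graph is totally unimodular. So we can round the weights between $V_0$ and $U$ up or down, preserving the integral sums in $V_0$ and changing each sum in $U$ by less than $1$.

Finally, process the vertices $u\in U$ one by one. By raising some buffer edges from $0$ to their steps, we can increase the sum of $u$ by any integer in $[0,ag]$. This reaches at least $a$ multiples of $g$, of which only $O(\ell)$ have been taken by earlier vertices. Choose a free one. Each buffer used moves to its second reserved value, so all sums end up distinct. This proves (B) and Theorem~\ref{Main}.
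\qed

\section{Concluding Remarks}

The assumption $d\geq3$ is needed even in (i). In a triangle, a vertex of sum $0$ or $2k$ forces the other two sums to coincide. For a union of triangles of order $n\equiv1\pmod4$, the sums $1,\ldots,n$ have odd total. Hence $s(G)\geq\frac{n+5}2$, which exceeds the counting bound by two.

Theorem~\ref{Main} falls short of a complete determination of $s(G)$ for regular graphs in two respects. First, it says nothing about $n<N$, and the constant $N$ given by the proof is enormous. Second, when $d>n^{0.501}$ and $d\lceil\frac{n-1}d\rceil<n+d/\ln n$, it leaves two possible values, unless the parity obstruction decides between them. In this range $s_0(n,d)$ is not always the answer, as $K_{m,m}$ with $m$ odd and $K_n$ with $n\equiv0,1\pmod4$ show. It would be interesting to know whether these are the only large exceptions, and whether $s(G)\leq\lceil n/d\rceil+2$ holds for regular graphs of every order with $d\geq2$.

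\end{document}
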